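\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\erm}{\mathrm{ERM}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Dw}{\Delta^{\mathrm{worst}}_{N,m}}

\title{Tight Bounds on the Incentive-Awareness of\\ Empirical Revenue Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bidder who supplies $m$ of the $N$ samples given to Empirical Revenue Maximization (ERM) can lower the price that it learns. Deng et al.\ (2020) bounded the expected relative drop by $\tilde O(m/\sqrt N)$ for monotone hazard rate distributions and by $\tilde O(D^{8/3}m^{2/3}/N^{1/3})$ for distributions on $[1,D]$. We determine its worst-case order for both classes: it is $\Theta(\min\{m/N^{2/3},\sqrt{m/N}\})$ and $\Theta(\min\{1,m\sqrt{D/N}\})$, respectively. For regular distributions, where even convergence to zero was open, the order is $\Theta(\min\{1,m/\sqrt{cN}\})$ when ERM discards the top $c$ fraction of the samples. These bounds sharpen the incentive guarantees of ERM in repeated and uniform-price auctions. The same method proves the $O(1/\sqrt N)$ rates conjectured by Lavi, Sattath and Zohar for the monopolistic auction.
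\end{abstract}

\section{Introduction}

A seller whose buyers have i.i.d.\ values from a known regular distribution $F$ maximizes revenue with a second price auction and one reserve price \cite{myerson}. If she knows $F$ only through samples, the standard substitute is the price that would have earned the most on those samples \cite{dry,hmr}.

\begin{definition}[Guarded ERM]
Let $0\le c<1$, and call $k=\lfloor cN\rfloor+1$ the \emph{guard}. On input $w_1\ge\dots\ge w_N$, the rule $\erm^c$ selects the largest rank $i^*$ that maximizes $iw_i$ over $k\le i\le N$, and returns the price $w_{i^*}$.
\end{definition}

The samples are often bids, submitted by people who will later pay the learned price. We ask how far such a bidder can push the price down. The following measure is due to Lavi, Sattath and Zohar \cite{lsz} for $m=1$, and to Deng, Lavi, Lin, Qi, Wang and Yan \cite{deng} in general.

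\begin{definition}[Incentive-awareness measure]
Let $P$ map $N$ samples to a price. A bidder controls a set $I$ of $m$ samples, and the other samples $v_{-I}$ are i.i.d.\ from a distribution $F$ on $(0,\infty)$. Reading $0/0$ as $1$, put
\[
\delta(v_{-I})=\sup_{v_I\in\mathbb R_+^m}\left(1-\frac{\inf_{b_I\in\mathbb R_+^m}P(b_I,v_{-I})}{P(v_I,v_{-I})}\right),
\qquad \Dw=\E[\delta(v_{-I})].
\]
\end{definition}

For $m=1$, convergence to zero was proved for finite supports in \cite{lsz} and for bounded supports by Yao \cite{yao}. The best rates we know of are those of Deng et al. For $m=o(\sqrt N)$ and suitable $c$, they obtain $O(m\log^3N/\sqrt N)$ for monotone hazard rate (MHR) distributions and $O(D^{8/3}m^{2/3}\log^2N/N^{1/3})$ for distributions on $[1,D]$. Their lower bound is $\Omega(1/\sqrt N)$, for a two-point distribution. They leave three problems open: closing this gap, proving a lower bound for MHR distributions, and handling general regular distributions. We solve all three.

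\begin{theorem}[Main]\label{thm:main}
Let $P=\erm^c$ and $1\le m\le cN$.
\begin{itemize}
\item If $F$ is MHR, $c\le\frac14$ and $m\le N/\ln^2N$, then
$\Dw=O\left(\min\left\{\frac{m}{N^{2/3}},\sqrt{\frac mN}\right\}\right)$.
\item If $F$ is supported in $[1,D]$ and $c\le\frac1{2D}$, then
$\Dw=O\left(\min\left\{1,m\sqrt{\frac DN}\right\}\right)$.
\item If $F$ is regular and $c\le\frac12$, then
$\Dw=O\left(\min\left\{1,\frac m{\sqrt{cN}}\right\}\right)$.
\end{itemize}
All constants are absolute. Once $N$ exceeds an absolute constant, each bound is attained up to an absolute constant for all admissible $m$, $c$ and $D\ge2$.
\end{theorem}

For a single sample, the exponent of $N$ thus improves from $1/2$ to $2/3$ for MHR distributions and from $1/3$ to $1/2$ for bounded ones. No logarithmic factor remains. In the MHR case the price is stable even against $N/\ln^2N$ controlled samples.

\paragraph{Repeated auctions.}
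Deng et al.\ apply their bounds to a seller who first collects bids and then sets a reserve by ERM. Section~\ref{sec:two} improves the resulting guarantees and extends them to every regular distribution.

\paragraph{Uniform-price auctions.}
Section~\ref{sec:uniform} treats the auction in which ERM prices the same bids that it learns from. There we also prove the rates in Conjecture~1 of \cite{lsz}. In particular, the average gain from bid shading is an $O(1/\sqrt N)$ fraction of the price for \emph{every} distribution.

\paragraph{Additional related works.}
Two ideas come from the analyses of Yao \cite{yao} and Deng et al.\ \cite{deng}. A successful manipulation requires a distant near-maximizer of the empirical revenue, and the randomness of the samples between two candidates makes near-ties unlikely. Those papers bound each location separately and take a union bound. We add up all locations inside one expectation instead.

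Near-optimizers have also been studied outside auctions. Caponnetto and Rakhlin \cite{cr} show that the set of almost-minimizers of empirical risk shrinks for Donsker classes. Rubinstein and Simma \cite{rs} find the stability rate $N^{-1/2}$ for finite classes with several risk minimizers. Ota \cite{ota} gives sharp bounds for near-maximizers of Gaussian processes, including Brownian motion with parabolic drift. Our change of measure is a discrete relative of the covariance identities for the location of a maximum, such as Pimentel's \cite{pimentel}. None of these results is used in our proofs. The localization step for MHR distributions is the peeling argument of cube-root asymptotics \cite{kp}.

\section{Main Application: The Two-Phase Model}\label{sec:two}

\subsection{The Model}
We use the model of \cite{deng}. The seller first runs $T_1$ truthful, prior-independent auctions with $K_1$ bidders each, and so collects $N=T_1K_1$ bids. She then runs second price auctions (posted prices, if there is one bidder) whose reserve is $\erm^c$ of those bids. Values are i.i.d.\ from $F$. Each bidder enters at most $m_1$ auctions in the first phase and $m_2$ in the second. The mechanism is \emph{$\epsilon$-BIC} if, when the others are truthful, no bidder gains more than $\epsilon$ in expectation by deviating, whatever her values.

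\subsection{Incentive-Compatibility and Revenue}
Let $v^*$ be the monopoly price of $F$ and $R^*$ the optimal revenue from one buyer. Define
\begin{equation}\label{eq:Lambda}
\Lambda(m)=\begin{cases}
v^*\min\{mN^{-2/3},\sqrt{m/N}\} & \text{for MHR }F,\\
mD^{3/2}N^{-1/2} & \text{for $F$ on }[1,D],\\
mR^*c^{-3/2}N^{-1/2} & \text{for regular $F$, provided } cN\ge4m^2.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:two}
Under the hypotheses of Theorem~\ref{thm:main} and \eqref{eq:Lambda} with $m=m_1$, the two-phase mechanism is $O(m_2\Lambda(m_1))$-BIC.
\end{theorem}

The proof is in Appendix~\ref{app:apps}. With the other parameters fixed, the guarantees in \cite{deng} were $\tilde O(N^{-1/2})$ for MHR and $\tilde O(N^{-1/3})$ for bounded distributions. They become $O(N^{-2/3})$ and $O(N^{-1/2})$. The algorithm is unchanged, so the revenue guarantees of \cite{deng} continue to hold.

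\section{A Second Application: Uniform-Price Auctions}\label{sec:uniform}

Here $N$ bidders submit bids, the price is $\erm^c$ of the bids, and everyone who bids at least the price buys one unit.

\begin{theorem}\label{thm:group}
Under the hypotheses of Theorem~\ref{thm:main} and \eqref{eq:Lambda}, no member of a coalition of $m$ bidders gains more than $O(\Lambda(m))$ in expectation from a joint deviation.
\end{theorem}

For $c=0$ this is the \emph{monopolistic auction}, which \cite{lsz} proposes for Bitcoin fees. Let $p^S(v_{-i})$ be the least bid with which bidder $i$ wins; it is shown in \cite{lsz} to exist. Her \emph{discount ratio} is $\delta_i=1-p^S(v_{-i})/\erm^0(v)$ if $v_i\ge p^S(v_{-i})$, and $\delta_i=0$ otherwise. For i.i.d.\ values put $\Delta_N^{\mathrm{avg}}=\E[\delta_1]$ and $\Delta_N^{\max}=\E[\max_i\delta_i]$. For bounded support, let $\Delta_N^{GT}$ be $\E[\delta_1]$ with $v_1$ fixed at the top of the support.

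Conjecture~1 of \cite{lsz} predicts the rate $O(1/\sqrt N)$ for $\Delta_N^{\mathrm{avg}}$ in general, and for the other two quantities under bounded support, with constants depending on $F$. Yao \cite{yao} proved that $\Delta_N^{\mathrm{avg}}$ and $\Delta_N^{\max}$ tend to zero in these cases.

\begin{theorem}\label{thm:lsz}
There is an absolute constant $C$ such that $\Delta_N^{\mathrm{avg}}\le C/\sqrt N$ for every $F$ on $(0,\infty)$. If $F$ has bounded support, then $\Delta_N^{\max}$ and $\Delta_N^{GT}$ are $O(1/\sqrt N)$, with constants depending on $F$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:apps}.

\section{Further Discussion of the Incentive-Awareness Measure}

\subsection{Overview of the Upper Bounds}
We work with ranks. Let $i^+$ be the rank selected when the controlled samples are very large, and let $i^-$ be the deepest rank that the bidder can make competitive. Up to lower-order terms, $\delta\le1-i^+/i^-$. So it suffices to bound $\E[i^-]-\E[i^+]$, and the two expectations can be estimated separately.

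Cut the ranks into blocks of length $4m^2$. If $i^-$ lies beyond a block, then placing $m$ bids in that block makes ERM select a rank in or after it. Placing those bids is the same as reweighting $N$ truthful samples by a likelihood ratio $L_t$ of mean $1$ and variance below $1$. The ratios of different blocks are independent. Summing over blocks bounds $\E[i^-]-\E[i^*]$, where $i^*$ is the truthful rank, in terms of the random walk $\sum_t(L_t-1)$ evaluated at the block containing $i^*$.

If $i^*$ has standard deviation $W$, a maximal inequality now gives $O(m^2+m\sqrt W)$. One more change of measure compares $i^+$ with $i^*$. For MHR distributions $W=O(N^{2/3})$. For other distributions we apply the bound on each dyadic range of ranks.

\subsection{Lower Bounds}
The three bounds are attained, in order, by the uniform distribution on $[0,1]$, a distribution on $\{1,D\}$, and the equal-revenue distribution $F(v)=1-1/v$. The second example adapts that of \cite{lsz,deng}. For the other two we vary the length of one block of spacings until a lower price ties with the selected one. The details are in Appendix~\ref{app:lower}.

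\subsection{Unbounded Regular Distributions}
Deng et al.\ observe that a large guard costs revenue while a small guard invites manipulation, and conjecture that an intermediate guard avoids both. Theorem~\ref{thm:main} confirms this: the measure vanishes uniformly over regular distributions exactly when $cN/m^2\to\infty$. For their test case $c=\Theta((\log N/N)^{1/3})$, it is $O(mN^{-1/3})$.

On the revenue side, $\erm^c$ loses an $O(c)$ fraction of $R^*$ on any regular distribution once $N=\Omega(c^{-3}\log(1/c))$ \cite{dry,hmr}. Hence $c=N^{-1/5}$ makes both this loss and the BIC parameter $O(N^{-1/5})$, for fixed $F$, $m_1$ and $m_2$. We have not determined the exact rate for the intermediate classes of $\alpha$-strongly regular distributions.

\section*{Broader Impact}
The results are theoretical. They indicate how many samples a seller needs before a bidder of a given size loses influence over the price.

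\appendix

\section{Useful Facts}

\subsection{Ranks and Prices}
Put $n=N-m$. Let $x_1\ge\dots\ge x_n$ be the sorted entries of $v_{-I}$, and set $x_i=0$ for $i>n$. For an integer $s$ with $m<s\le N$, define
\begin{gather*}
M_s=\max_{s\le i\le N}ix_i,\qquad
i_s^-=\max\{i\in[s,N]: ix_{i-m}\ge M_s\},\\
i_s^+=\text{the largest maximizer of } ix_{i-m}\text{ over }s\le i\le N.
\end{gather*}
Since $x_{i-m}\ge x_i$, the rank $i_s^-$ exists and $i_s^+\le i_s^-$. We drop the subscript from $i_k^\pm$; note that $k>m$ because $cN\ge m$. Raising the guard can only decrease $M_s$, so
\begin{equation}\label{eq:raise}
k\le s\le i^+\quad\Longrightarrow\quad i_s^+=i^+\ \text{ and }\ i_s^-\ge i^-.
\end{equation}
Write $P^+=x_{i^+-m}$ and $P^-=\inf_{b_I}P(b_I,v_{-I})$.

\begin{claim}\label{cl:det}
We have $\sup_{v_I}P(v_I,v_{-I})=P^+$, so $\delta=1-P^-/P^+$. Moreover,
\[
\delta\le\left(1-\frac{i^+}{i^-}\right)+\frac m{i^+}+\zeta,
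\]
where $\zeta=0$ if $i^+\ge k+m$, and $\zeta=1-x_k/x_{k-m}$ otherwise.
\end{claim}

\begin{proof}
The first statement is from \cite{deng}; we include a proof. The price $P^+$ is attained when $v_I$ exceeds $x_1$. Suppose some $v_I$ gives a sorted vector $w$ whose selected rank $i$ has $w_i>P^+$. Let $j=i^+-m$, and let $t$ entries of $v_I$ exceed $x_j$. Then $w_{j+t}=x_j$, so $j+t>i$, and the tie-breaking rule gives $iw_i>(j+t)x_j$. Also $x_{i-t}\ge w_i$. Hence $(i-t+m)x_{i-t}>(j+m)x_j$, contradicting the definition of $i^+$.

Now let $w$ be the sorted vector produced by any bids, with selected rank $i$. We have $x_l\le w_l\le x_{l-m}$ for all $l\ge k$. Thus $ix_{i-m}\ge iw_i\ge M_k$, which gives $i\le i^-$ and $P^-\ge M_k/i^-$.

If $i^+\ge k+m$, then $M_k\ge(i^+-m)P^+$. Otherwise
\[
M_k\ge kx_k=k(1-\zeta)x_{k-m}\ge(1-\zeta)(i^+-m)P^+.
\]
In both cases $P^-/P^+\ge(1-\zeta)(i^+-m)/i^-$, and the bound follows.
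\end{proof}

\subsection{Quantiles and Revenue Curves}
Let $v(q)=\sup\{y:\Pr_{X\sim F}[X\ge y]\ge q\}$ and $R(q)=qv(q)$. The function $v$ is non-increasing, and it maps a uniform variable to a sample from $F$, with or without atoms. So we take $x_j=v(q_j)$, where $q_1<\dots<q_n$ are uniform order statistics. Regularity means that $R$ is concave. The MHR property means that $t\mapsto v(e^{-t})$ is concave.

Write $\mathrm{Gamma}(\ell)$ for the law of a sum of $\ell$ independent standard exponentials. We use three standard facts.
\begin{itemize}
\item If $\Gamma_j$ are the partial sums of independent standard exponentials, then $(q_j)_{j\le n}$ has the law of $(\Gamma_j/\Gamma_{n+1})_{j\le n}$.
\item The variables $j\ln(q_{j+1}/q_j)$, for $j<n$, are independent standard exponentials (R\'enyi's representation).
\item A sum of independent standard exponentials is independent of the ratios of its terms to the sum.
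\end{itemize}

\subsection{A Concentration Inequality}
Let $S(q)=\#\{j:q_j\le q\}$ and $Z(q)=S(q)-nq$.

\begin{lemma}\label{lem:dkw}
For an interval $\mathcal I\subseteq[0,1]$ of length $t$, we have $\E\sup_{q,q'\in\mathcal I}(Z(q)-Z(q'))^2\le16nt$.
\end{lemma}

\begin{proof}
Let $a$ be the left endpoint of $\mathcal I$. Condition on the number $X$ of quantiles in $\mathcal I$, and let $S'$ be their counting function after rescaling $\mathcal I$ to $[0,1]$. Then
\[
Z(a+ty)-Z(a)=(S'(y)-Xy)+y(X-nt).
\]
The inequality $\Pr[\sup_y|S'(y)-Xy|>z\mid X]\le2e^{-2z^2/X}$ of \cite{massart} bounds the second moment of the first supremum by $\E X=nt$. Also $\Var X\le nt$. So $\E\sup_{q\in\mathcal I}(Z(q)-Z(a))^2\le4nt$.
\end{proof}

\section{Main Proof: Upper Bounds}

\subsection{Proof of Theorem~\ref{thm:main} for Bounded and Regular Distributions}
Let $i_s^*$ be the rank that ERM with guard $s$ selects from $N$ i.i.d.\ samples.

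\begin{lemma}[Main Lemma]\label{lem:main}
Let $F$ be arbitrary and let $4m^2\le s\le U\le N$ be integers. Let $W$ be the standard deviation of $\min\{i_s^*,U\}$. Then
\[
\E\big[\min\{i_s^-,U\}-\min\{i_s^+,U\}\big]\le76m^2+24m\sqrt W+\frac{2mW}{\sqrt s}.
\]
\end{lemma}

We prove this in Appendix~\ref{app:mainproof}. To apply it, define
\[
Y_s=\min\Big\{1,\frac{i_s^--i_s^+}{s}\Big\}\cdot\one[i_s^+\le2s].
\]

\begin{corollary}\label{cor:Y}
Let $F$ be arbitrary and $4m^2\le s\le N$. Then $\E Y_s\le64m/\sqrt s$. If also $s\ge k$, then
\[
\E\big[(1-i^+/i^-)\,\one[i^+\ge s]\big]\le220m/\sqrt s.
\]
\end{corollary}

\begin{proof}
Take $U=\min\{3s,N\}$. Then $sY_s\le\min\{i_s^-,U\}-\min\{i_s^+,U\}$, and $W\le s$. As $m\le\sqrt s/2$, Lemma~\ref{lem:main} gives $s\,\E Y_s\le76m^2+26m\sqrt s\le64m\sqrt s$.

If $i^+\ge s$, choose $\sigma\in\{s,2s,4s,\dots\}$ with $\sigma\le i^+\le2\sigma$. By \eqref{eq:raise}, $1-i^+/i^-\le Y_\sigma$. Summing over $\sigma$ gives the constant $64/(1-2^{-1/2})<220$.
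\end{proof}

\paragraph{Bounded distributions.}
We may assume $N/D\ge4m^2$, since otherwise the bound is trivial. From $i^+D\ge i^+x_{i^+-m}\ge Nx_n\ge N$ we get $i^+\ge s:=\lceil N/D\rceil$. Also $k+m\le\frac N{2D}+1+m\le\frac ND$, so $\zeta=0$. Claim~\ref{cl:det} and Corollary~\ref{cor:Y} give
\[
\Dw\le220m/\sqrt s+m/s\le221m\sqrt{D/N}.
\]

\paragraph{Regular distributions.}
We may assume $k\ge4m^2$. Together with $k\le N/2+1$, this implies $k\le n$. Since $R$ is concave and non-negative, $R(q)/(1-q)$ is non-decreasing. Hence
\[
\frac{x_k}{x_{k-m}}\ge\frac{q_{k-m}}{q_k}\cdot\frac{1-q_k}{1-q_{k-m}}.
\]
The two factors lie in $[0,1]$ and have means $1-\frac mk$ and $1-\frac m{N+1-k}$. So $\E\zeta\le m/k+2m/N$. Claim~\ref{cl:det} and Corollary~\ref{cor:Y} with $s=k$ give
\[
\Dw\le220m/\sqrt k+2m/k+2m/N=O(m/\sqrt{cN}).
\]

\subsection{Bids as a Change of Measure}
Let $\xi_1,\dots,\xi_{N+1}$ be independent standard exponentials with partial sums $\Gamma_i$. Put $w_i=v(\Gamma_i/\Gamma_{N+1})$. Then $w$ is a sorted vector of $N$ i.i.d.\ samples from $F$.

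\begin{lemma}\label{lem:tilt}
Let $B=\{r+1,\dots,r+\ell\}\subseteq\{1,\dots,N\}$ with $\ell\ge4m^2$, and put
\[
G=\sum_{i\in B}\xi_i,\qquad L_B=\frac{(\ell-1)!}{(\ell-m-1)!}\,G^{-m}.
\]
Then $\E L_B=1$ and $\Var L_B\le3m^2/\ell$. For every bounded measurable $f$,
\[
\E\big[L_B\,f(w_1,\dots,w_r;\,w_{r+\ell},\dots,w_N)\big]=\E\big[f(x_1,\dots,x_r;\,x_{r+\ell-m},\dots,x_n)\big].
\]
\end{lemma}

\begin{proof}
The density of $G$ is $g^{\ell-1}e^{-g}/(\ell-1)!$. Multiplying by $L_B$ turns it into the $\mathrm{Gamma}(\ell-m)$ density and leaves the $\xi_i$ outside $B$ unaffected. The listed coordinates of $w$ depend on the block only through $G$. After reweighting, $G$ may be replaced by a sum of $\ell-m$ fresh exponentials. There are then $n+1$ exponentials in all, and the coordinates become the listed order statistics of $n$ samples.

Since $\E G^{-a}=(\ell-a-1)!/(\ell-1)!$ for integers $0\le a<\ell$,
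\[
\E L_B^2=\prod_{i=1}^m\frac{\ell-i}{\ell-m-i}\le\Big(1+\frac m{\ell-2m}\Big)^m\le e^{2m^2/\ell}\le1+\frac{3m^2}\ell.\qedhere
\]
\end{proof}

\subsection{Proof of the Main Lemma (Lemma~\ref{lem:main})}\label{app:mainproof}
Compute $i_s^*$ from the vector $w$ above, and let $\tau=\min\{i_s^*,U\}$.

\paragraph{The rank $i_s^+$.}
Apply Lemma~\ref{lem:tilt} to the block $\{1,\dots,s\}$, and call its ratio $L_0$. The rank $i_s^*$ is the same function of $(w_s,\dots,w_N)$ as $i_s^+$ is of $(x_{s-m},\dots,x_n)$. By Cauchy--Schwarz,
\begin{equation}\label{eq:plus}
\E\min\{i_s^+,U\}=\E[L_0\tau]\ge\E\tau-2mW/\sqrt s.
\end{equation}

\paragraph{The rank $i_s^-$.}
Let $\ell=4m^2$, $J=\lfloor(U-s)/\ell\rfloor$ and $r_t=s+t\ell$. For $1\le t\le J$, let $L_t$ be the ratio of the block $\{r_{t-1}+1,\dots,r_t\}$. The $L_t$ are independent, with mean $1$ and variance at most $1$. If $i_s^-\ge r_t$, then
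\[
\max_{r_t\le i\le N}ix_{i-m}\ge M_s\ge\max_{s\le i\le r_{t-1}}ix_i.
\]
The corresponding event for $w$ is $\max_{i\ge r_t}iw_i\ge\max_{s\le i\le r_{t-1}}iw_i$. It forces $i_s^*>r_{t-1}$, because ties go to the larger rank. So Lemma~\ref{lem:tilt} gives
\begin{equation}\label{eq:key}
\Pr[i_s^-\ge r_t]\le\E\big[L_t\,\one[i_s^*>r_{t-1}]\big].
\end{equation}
Let $\nu=\#\{1\le t\le J:i_s^*>r_{t-1}\}$, so that $|s+\ell\nu-\tau|\le\ell$. Let $Q_t=\sum_{u=1}^t(L_u-1)$. We have $\min\{i_s^-,U\}\le s+\ell+\ell\sum_{t=1}^J\one[i_s^-\ge r_t]$. Summing \eqref{eq:key} over $t$ therefore gives
\begin{equation}\label{eq:minus}
\E\min\{i_s^-,U\}\le s+\ell+\ell\,\E[\nu+Q_\nu]\le\E\tau+2\ell+\ell\,\E Q_\nu.
\end{equation}

\paragraph{The random walk.}
Let $\nu_0$ be an integer nearest to $\E\nu$, and let $h=W/\ell+2$. The standard deviation of $\nu$ is at most $W/\ell+1$, so $\|\nu-\nu_0\|_2\le h$. Put
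\[
H=\max_{0\le t\le J}\frac{|Q_t-Q_{\nu_0}|}{h+|t-\nu_0|}.
\]
Group the indices $t$ by the integer $p\ge0$ with $2^ph\le h+|t-\nu_0|<2^{p+1}h$. Doob's $L^2$ inequality, applied on each side of $\nu_0$, gives
\[
\E H^2\le\sum_{p\ge0}\frac{2\cdot4\cdot2^{p+1}h}{4^ph^2}=\frac{32}h.
\]
This bound holds however $\nu$ depends on the walk. Since $\E Q_{\nu_0}=0$,
\[
\E Q_\nu\le\E\big[H(h+|\nu-\nu_0|)\big]\le\sqrt{32/h}\cdot2h\le12\sqrt{W/\ell}+17.
\]
By \eqref{eq:minus}, $\E\min\{i_s^-,U\}\le\E\tau+76m^2+24m\sqrt W$. Subtracting \eqref{eq:plus} proves the lemma. \qed

\section{Analysis for MHR Distributions}
In this section we scale so that $v^*=1$. We assume that $N$ exceeds an absolute constant, since the upper bound is otherwise trivial.

\subsection{Properties of MHR Distributions}
Let $q^*$ maximize $R$. The following bounds are standard; compare \cite{hmr}.

\begin{claim}\label{cl:env}
Let $\bar v(q)=1+\ln(q^*/q)$. Then $q^*\ge1/e$, and for $0<q\le1$,
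\[
v(q)\le\bar v(q),\qquad q^*-q\bar v(q)\ge(q-q^*)^2/2.
\]
\end{claim}

\begin{proof}
Let $t^*=\ln(1/q^*)$. The concave function $v(e^{-t})$ is at most $e^{t-t^*}$, with equality at $t^*$. It therefore lies below the tangent $1+t-t^*$, which says that $v\le\bar v$. From $\bar v(1)\ge0$ we get $q^*\ge1/e$. Finally, $q^*-q\bar v(q)$ and its derivative vanish at $q^*$, and its second derivative is $1/q\ge1$.
\end{proof}

In the next lemma we allow $m=0$, in which case $i_s^+=i_s^-=i_s^*$.

\begin{lemma}\label{lem:loc}
Let $0\le m\le N/\ln^2N$ and $m<s\le N/3$. Then
\[
\E(i_s^\pm-Nq^*)^2=O(N^{4/3}+mN),\qquad\Pr[x_{i_s^+-m}>2]=O(1/N).
\]
\end{lemma}

\begin{proof}
Call $j\le n$ a \emph{contender} if $(j+m)x_j\ge S(q^*)$. As $q^*\ge1/e>1/3$, Chebyshev's inequality gives $S(q^*)\ge s$ with probability $1-O(1/N)$. On this event $M_s\ge S(q^*)x_{S(q^*)}\ge S(q^*)$, so both $i_s^+-m$ and $i_s^--m$ are contenders. By Claim~\ref{cl:env}, the quantile $q=q_j$ of a contender satisfies
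\begin{equation}\label{eq:cont}
\frac n2(q-q^*)^2\le\bar v(q)\big(Z(q)+m\big)-Z(q^*).
\end{equation}

\emph{Contenders with $q<q^*/2$.} For these, \eqref{eq:cont} implies
\[
\frac n{60}\le2\sup_{u\le q^*}\bar v(u)|Z(u)|+m\bar v(q_1).
\]
Apply Lemma~\ref{lem:dkw} on each interval $[0,e^{-p}]$. It bounds the second moment of the supremum by $\sum_{p\ge0}(p+2)^2\cdot16ne^{-p}=O(n)$. For $m\ge1$ we also have
\[
\Pr[m\bar v(q_1)\ge n/120]\le ne^{1-n/(120m)}=O(1/n).
\]
So such a contender exists with probability $O(1/n)$. As $\bar v(q^*/2)<2$, this proves the second statement.

\emph{Contenders with $q\ge q^*/2$.} Here $0\le\bar v(q)\le2$ and $|\bar v(q)-1|\le6|q-q^*|$. Let $t_0=\max\{n^{-1/3},\sqrt{8m/n}\}$ and $t_0\le t\le1$. If $t<|q-q^*|\le2t$, then \eqref{eq:cont} implies
\[
\frac{nt^2}4\le2\sup_{|u-q^*|\le2t}|Z(u)-Z(q^*)|+12t|Z(q^*)|.
\]
The right side has second moment $O(nt)$ by Lemma~\ref{lem:dkw}. So this event has probability $O(1/(nt^3))$.

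Let $\rho$ be the largest $|q_j-q^*|$ over contenders, or $0$ if there are none. Summing over $t,2t,4t,\dots$ and adding the first case gives $\Pr[\rho>t]=O(1/(nt^3))$ for $t_0\le t\le1$. Hence
\[
\E\rho^2\le t_0^2+O\big(1/(nt_0)\big)=O(n^{-2/3}+m/n).
\]
Every contender satisfies $|j+m-Nq^*|\le n\rho+\sup_u|Z(u)|+m$, and $\E\sup_uZ(u)^2=O(n)$. The event $S(q^*)<s$ adds only $O(N)$ to the second moment. This proves the first statement.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for MHR Distributions}
Let $s=\lfloor N/3\rfloor$, so that $s\ge k+m$. Lemma~\ref{lem:loc} with guard $k$ and Chebyshev's inequality give $\Pr[i^+<s]=O(N^{-2/3}+m/N)$. When $i^+\ge s$, Claim~\ref{cl:det} and \eqref{eq:raise} give $\delta\le(i_s^--i_s^++m)/s$. Thus
\[
\Dw\le O(N^{-2/3}+m/N)+\E[i_s^--i_s^+]/s.
\]
The first term is within the claimed bound.

If $m\ge N^{1/3}$, Lemma~\ref{lem:loc} gives $\E[i_s^--i_s^+]=O(\sqrt{mN})$. If $m<N^{1/3}$, apply Lemma~\ref{lem:main} with $U=N$. The case $m=0$ of Lemma~\ref{lem:loc} shows that $W=O(N^{2/3})$, so
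\[
\E[i_s^--i_s^+]=O(m^2+mN^{1/3}+mN^{1/6})=O(mN^{1/3}).
\]
Dividing by $s$ completes the proof. \qed

\section{Proofs for Sections~\ref{sec:two} and~\ref{sec:uniform}}\label{app:apps}

\subsection{Proof of Theorems~\ref{thm:two} and~\ref{thm:group}}
The reduction to prices follows \cite{deng}. A truthful bidder's utility in one auction is a non-increasing, $1$-Lipschitz function of the reserve, and deviating does not help in the first phase. So the gain in the two-phase model is at most $m_2(P^+-P^-)$. In the uniform-price auction, a bidder of value $z$ gains at most $\max\{z-P^-,0\}-\max\{z-P^+,0\}\le P^+-P^-$. Since $P^+-P^-=P^+\delta$ and $\Lambda$ is increasing, it suffices to show that $\E[P^+\delta]=O(\Lambda(m))$.

For bounded $F$ this follows from $P^+\le D$.

For MHR $F$, we have $P^+\delta\le2v^*\delta+x_1\one[P^+>2v^*]$. Claim~\ref{cl:env} gives $\Pr[x_1>(1+y)v^*]\le Ne^{-y}$. Splitting at $y=2\ln N$ and using Lemma~\ref{lem:loc} bounds the mean of the last term by $O(v^*\ln N/N)$.

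For regular $F$, let $j=k-m$, so $j\ge3k/4\ge3$ and $P^+\le R^*/q_j$. The Beta variable $q_j$ satisfies
\[
\E q_j\ge\frac{3c}4,\qquad\Var q_j\le\frac{(\E q_j)^2}j,\qquad\E q_j^{-2}=\frac{n(n-1)}{(j-1)(j-2)}=O(c^{-2}).
\]
In particular $\Pr[q_j<c/2]=O(1/k)$. By Cauchy--Schwarz,
\[
\E[P^+\delta]\le\frac{2R^*}c\,\Dw+O\Big(\frac{R^*}{c\sqrt k}\Big)=O(\Lambda(m)).
\]
\qed

\subsection{Proof of Theorem~\ref{thm:lsz}}
Sort the values as $w_1\ge\dots\ge w_N$, index the bidders accordingly, and let $i^*$ be the rank selected with no guard. A bidder $i>i^*$ has $w_i<w_{i^*}$. Lowering her bid leaves the first $i^*$ entries unchanged and raises no other entry, so she still loses. Hence $\delta_i=0$ for $i>i^*$.

Take $m=1$, and suppose $s\ge4$ and $s<i^*\le2s$. Compute $M_s$, $i_s^\pm$ and $Y_s$ from the vector $\tilde x=(w_2,\dots,w_N)$. Then $i_s^+=i^*$ and $M_s\ge(i^*-1)w_{i^*}$.

Let a bidder $i\le i^*$ bid $z=p^S(w_{-i})\le w_i$. The new sorted vector $w'$ satisfies $w_{l+1}\le w'_l\le w_l$, where $w_{N+1}=0$. Its selected rank $r$ therefore has $rw_r\ge rw'_r\ge M_s$, so $r\le i_s^-$. She wins, so $z\ge w'_r\ge M_s/i_s^-$. Consequently
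\begin{equation}\label{eq:lsz}
\max_i\delta_i\le1-\frac{i^*-1}{i_s^-}\le Y_s(\tilde x)+\frac1s.
\end{equation}

The variable $Y_s(\tilde x)\in[0,1]$ depends only on $(w_s,\dots,w_N)$. Lemma~\ref{lem:tilt} for the block $\{1,\dots,s\}$ gives $\E[L_0Y_s(\tilde x)]=\E Y_s(x)$. By Corollary~\ref{cor:Y},
\[
\E Y_s(\tilde x)\le64/\sqrt s+\E|L_0-1|\le66/\sqrt s.
\]
Thus
\begin{equation}\label{eq:scale}
\E\big[\max_i\delta_i\cdot\one[s<i^*\le2s]\big]\le67/\sqrt s.
\end{equation}
By symmetry among the bidders, and summing over $s=4,8,16,\dots$ below $N$,
\[
\Delta_N^{\mathrm{avg}}\le\frac1N\,\E\big[i^*\max_i\delta_i\big]\le\frac1N\Big(4+\sum_s134\sqrt s\Big)=O(1/\sqrt N).
\]

Now let the support be bounded by $D$, and fix $y>0$ with $\pi=\Pr_{X\sim F}[X\ge y]>0$. With probability $1-O(1/N)$, at least $\pi N/2$ values reach $y$, and then $i^*\ge y\pi N/(2D)$. Summing \eqref{eq:scale} over the scales $s=\Omega(N)$ bounds $\Delta_N^{\max}$. For $\Delta_N^{GT}$, the vector $\tilde x$ is itself a sorted vector of $N-1$ i.i.d.\ samples. The same sum applies, using \eqref{eq:lsz} and Corollary~\ref{cor:Y} directly. \qed

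\section{Lower Bounds}\label{app:lower}

We assume throughout that $N$ exceeds an absolute constant, and we use two observations.

First, for fixed $N$ and $c$, the measure $\Dw$ is non-decreasing in $m$. Indeed, controlling one more sample enlarges the range of both the supremum and the infimum in $\delta$.

Second, for $k\le b\le n$,
\begin{equation}\label{eq:bid}
\max_{b\le j\le n}(j+m)x_j\ge\max_{k\le i\le b}ix_i\quad\Longrightarrow\quad P^-\le x_b,
\end{equation}
because $m$ bids equal to $x_b$ then make ERM select a rank beyond $b$.

\subsection{Bounded Distributions}
Let $D\ge2$ and $s=\lfloor N/D\rfloor$. Then $s\ge2m$ and $n-s\ge s/2$. Let a value be $D$ with probability $s/n$, and $1$ otherwise. Let $X$ count the entries of $v_{-I}$ equal to $D$.

Suppose $s-m<X\le s$. Then $m$ values equal to $D$ give the price $D$, while $m$ bids equal to $1$ give the price $1$. So $\delta\ge1/2$.

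The mode of $X$ is $s$ and its variance is at most $s$, so $\Pr[X=s]=\Omega(1/\sqrt s)$. For integers $0\le t\le\sqrt s$,
\[
\frac{\Pr[X=s-t]}{\Pr[X=s]}=\prod_{u=0}^{t-1}\frac{1-u/s}{1+(u+1)/(n-s)}\ge e^{-2t^2/s}\ge e^{-2}.
\]
Hence $\Dw=\Omega(\min\{1,m/\sqrt s\})=\Omega(\min\{1,m\sqrt{D/N}\})$. \qed

\subsection{A Criterion for Continuous Distributions}
By R\'enyi's representation, both remaining examples satisfy
\[
\ln(x_j/x_{j+1})=\xi_j/\gamma_j\qquad(1\le j<n)
\]
with independent standard exponentials $\xi_j$. For the equal-revenue distribution $\gamma_j=j$, and for the uniform distribution $\gamma_j=n-j$. Put $\eta_j=\ln((j+m)x_j)$. Then $i^+-m$ is the largest maximizer of $\eta_j$ over $k-m\le j\le n$.

\begin{lemma}\label{lem:lower}
Fix $A\ge1$ and $p>0$. Let $a\ge k$ and $b=a+\ell$, with $b+\ell\le n$ and $m\le\sqrt\ell$. Assume that $b/A\le\gamma_j\le Ab$ for $a\le j<b+\ell$. Suppose that with probability at least $p$ both of the following hold:
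\[
\text{\rm(i)}\ \ i^+-m\le a,\qquad\text{\rm(ii)}\ \ \max_{j\ge k-m}\eta_j-\eta_{b+\ell}\le A\sqrt\ell/b.
\]
Then $\Dw=\Omega(m\sqrt\ell/b)$ for all sufficiently large $\ell$. The constant and the threshold on $\ell$ depend only on $A$ and $p$.
\end{lemma}

\begin{proof}
Let $G=\xi_b+\dots+\xi_{b+\ell-1}$. Let $\mathcal F$ be generated by the other $\xi_j$ and by the ratios $\xi_j/G$ within this block. Then $G$ is $\mathrm{Gamma}(\ell)$ and independent of $\mathcal F$. Put
\[
\alpha=\max_{k-m\le j\le b}\eta_j-\eta_b,\qquad\beta(G)=\max_{b\le j\le n}\eta_j-\eta_b.
\]
The number $\alpha$ and the function $\beta(\cdot)$ are determined by $\mathcal F$. The function $\beta$ is non-increasing and $(A/b)$-Lipschitz. Its term $\eta_{b+\ell}-\eta_b$ is linear in $G$, with slope at most $-1/(Ab)$.

Let $A'=2/\sqrt p$ and $g_\pm=\ell\pm(A'+A^2)\sqrt\ell$. Let $\mathcal A\in\mathcal F$ be the event that
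\begin{itemize}
\item the largest maximizer of $\eta_j$ over $k-m\le j\le b$ is at most $a$;
\item $\ln(x_a/x_b)\ge\ell/(2Ab)$;
\item $\beta(g_+)<\alpha\le\beta(g_-)$.
\end{itemize}
By Chebyshev's inequality, with probability at least $p/2$ we have (i), (ii), $|G-\ell|\le A'\sqrt\ell$ and $\sum_{j=a}^{b-1}\xi_j\ge\ell/2$. These imply $\mathcal A$. The first two conditions are immediate, (i) gives $\beta(g_+)\le\beta(G)<\alpha$, and (ii) gives
\[
\beta(g_-)\ge\alpha-\frac{A\sqrt\ell}b+\frac{G-g_-}{Ab}\ge\alpha.
\]
So $\Pr[\mathcal A]\ge p/2$.

On $\mathcal A$, let $g_0\in[g_-,g_+)$ be the largest point with $\beta(g_0)=\alpha$. If $g_0<G\le g_0+m/(2A)$, then
\[
\alpha>\beta(G)\ge\alpha-\frac m{2b}\ge\alpha-\ln\Big(1+\frac mb\Big).
\]
The strict inequality gives $P^+\ge x_a$. Since $ix_i\le\frac b{b+m}(i+m)x_i$ for $i\le b$, the lower bound on $\beta(G)$ gives the hypothesis of \eqref{eq:bid}. Thus $\delta\ge1-x_b/x_a=\Omega(\ell/b)$.

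By Stirling's formula, the density of $G$ is $\Omega(1/\sqrt\ell)$ on $[g_-,g_++\sqrt\ell]$. Given $\mathcal F$, the variable $G$ therefore lands in the required interval with probability $\Omega(m/\sqrt\ell)$. Multiplying the estimates proves the lemma.
\end{proof}

\subsection{Regular Distributions}
Take $F(v)=1-1/v$ on $[1,\infty)$. With $V_j=\sum_{i<j}(1-\xi_i)/i$, we have
\[
\eta_{j+1}-\eta_j=V_{j+1}-V_j-d_j,\qquad d_j=\frac1j-\ln\Big(1+\frac1{j+m}\Big)\in\Big[0,\frac{m+1}{j^2}\Big].
\]

Suppose first that $k$ exceeds a large absolute constant $k_0$. Let $\ell=\lfloor k/4\rfloor$ and $a=k+\ell$. By monotonicity in $m$ we may assume $m\le\sqrt\ell$, and then $k+3\ell\le n$.

By Kolmogorov's inequality, $\max_{j\ge a}(V_j-V_a)\le2/\sqrt k$ with probability at least $3/4$. The variable $V_a-V_k$ is independent of this event and has variance $(1+o(1))/(5k)$. By the central limit theorem, it is below $-2/\sqrt k$ with probability at least an absolute $p_0>0$. When both events occur, $\eta_j<\eta_k$ for all $j\ge a$, so (i) holds.

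By Doob's inequality and the bound on $d_j$, the oscillation of $\eta$ on $[k-m,n]$ has $L^2$ norm $O(k^{-1/2}+m/k)=O(k^{-1/2})$. For a large absolute $A$, condition (ii) thus fails with probability at most $p_0/4$. Lemma~\ref{lem:lower} gives $\Dw=\Omega(m/\sqrt k)$, as required.

If $k\le k_0$, it suffices to prove a constant lower bound for $m=1$. With probability at least $3/4$, we have $\max_{j\ge k}(\eta_j-\eta_k)\le2$. Independently, $x_{k-1}\ge e^3x_k$ with probability $e^{-3(k-1)}$. When both occur, $P^+=x_{k-1}$, while a bid of zero gives a price of at most $x_k$. So $\Dw=\Omega(1)$. \qed

\subsection{MHR Distributions}
Take $F$ uniform on $[0,1]$, so that $q^*=1/2$. Let $N^{2/3}\le y\le N/10$ and $0\le m'\le y$. On the window $|j-n/2|\le y$, the sequence $\ln((j+m')x_j)$ has independent increments with variance $O(N^{-2})$ and mean
\[
\ln\Big(1+\frac1{j+m'}\Big)-\frac1{n-j}=O(y/N^2).
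\]
By Doob's inequality, its oscillation on the window has $L^2$ norm
\begin{equation}\label{eq:osc}
O(y^2/N^2+\sqrt y/N)=O(y^2/N^2).
\end{equation}

\paragraph{The case $m\le N^{1/3}$.}
Let $\ell=\lceil N^{2/3}\rceil$. By Lemma~\ref{lem:loc}, there is an absolute $C_1$ such that $|i^+-m-n/2|\le C_1\ell$ with probability at least $0.9$. Take $a=\lceil n/2+C_1\ell\rceil$, and apply \eqref{eq:osc} with $y=(C_1+3)\ell$ and $m'=m$. For a large absolute $A$, conditions (i) and (ii) then hold together with probability at least $0.8$. Lemma~\ref{lem:lower} gives $\Dw=\Omega(mN^{-2/3})$.

\paragraph{The case $m>N^{1/3}$.}
For any fixed $C_2$, monotonicity in $m$ covers the range $m\le C_2N^{1/3}$. So assume $m>C_2N^{1/3}$. Let $y=\theta\sqrt{mN}$ and $b=\lfloor n/2+y\rfloor$. We choose the constant $\theta$ small, and then $C_2$ large.

Let $j_0$ be the largest maximizer of $jx_j$ over $k\le j\le n$. The choice $v_I=0$ gives the price $x_{j_0}$, so $P^+\ge x_{j_0}$. Each of the following holds with probability at least $0.9$.
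\begin{itemize}
\item $|j_0-n/2|\le y/4$. This is Lemma~\ref{lem:loc} for $n$ truthful samples, since $y\ge\theta\sqrt{C_2}\,N^{2/3}$.
\item The oscillation of $\ln(jx_j)$ on the window is at most $m/(2N)\le\ln(1+m/b)$. This is \eqref{eq:osc}, since $y^2/N^2=\theta^2m/N$.
\item $\sum_{n/2+y/4\le j<b}\xi_j\ge y/2$.
\end{itemize}
The first two give $(b+m)x_b\ge j_0x_{j_0}$, so $P^-\le x_b$ by \eqref{eq:bid}. The first and third give $\ln(x_{j_0}/x_b)\ge y/(2N)$. Hence $\Dw=\Omega(y/N)=\Omega(\sqrt{m/N})$. This completes the proof of Theorem~\ref{thm:main}. \qed

\end{document}
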